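\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\Gamma}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\begin{document}

\begin{center}
{\large\bf Classification of irreducible Harish-Chandra modules\\
over the Lie algebras of irrational quantum tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a quantum torus in $n\ge2$ variables whose parameters are not all roots of unity. We classify the irreducible Harish-Chandra modules over its derived Lie algebra, with its $n$-dimensional central extension. For $n=2$ this is the sine algebra, also called the $q$-analog of the Virasoro algebra. A nontrivial such module is either a highest weight module or a module of the intermediate series. The latter are the two regular modules and one family coming from twisted bimodules.

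We also determine which highest weight modules have finite dimensional weight spaces. For generic parameters and $n\ge3$, only the trivial one does.
\end{abstract}

\sect{\S1. Introduction}

Quantum tori are the noncommutative counterparts of Laurent polynomial algebras. They coordinatize extended affine Lie algebras of type $A$ [BGK]. The Lie algebra of the quantum torus in two variables appeared in physics as the sine algebra [FFZ], and in ring theory as a $q$-analog of the Virasoro algebra [KPS]. We begin with the definition.

All vector spaces are over $\C$. Let $n\ge2$ and $\G=\Z^n$, with basis $e_1,\dots,e_n$. Fix a bicharacter $\sigma:\G\times\G\to\C^*$ with $\sigma(a,a)=1$, and put $f=\sigma^2$. The {\bf quantum torus} $A$ has the basis $\{t^a\mid a\in\G\}$, with
$$t^at^b=\sigma(a,b)t^{a+b}=f(a,b)t^bt^a .$$
Its parameters are the numbers $q_{ij}=f(e_i,e_j)$. Throughout the paper $A$ is {\bf irrational}, that is, some $q_{ij}$ is not a root of unity. In the excluded case $[A,A]$ is a multiloop algebra, and we do not treat it.

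Let $R=\{a\mid f(a,\G)=1\}$ and $\Delta=\G\setminus R$. The {\bf Lie algebra $\LL=\LL(\G)$} is spanned by linearly independent elements $x_a$ $(a\in\Delta)$ and an $n$-dimensional center. The center is spanned by elements $C(a)$, $a\in\G$, which are additive in $a$, and
$$[x_a,x_b]=\big(\sigma(a,b)-\sigma(b,a)\big)x_{a+b}+\delta_{a+b,0}\,C(a),\qquad a,b\in\Delta .$$
We put $x_a=0$ for $a\in R$. The algebra $\LL$ is $\G$-graded and perfect, and $x_a\mapsto t^a$ identifies its quotient by the center with $[A,A]$. If $R=0$, adjoining the degree derivations to this quotient gives ${\rm Der}\,A$, the Lie algebra of vector fields on the noncommutative torus [KPS, BGK].

Irreducible Harish-Chandra modules were classified by Mathieu [Ma] for the Virasoro algebra, and by Billig and Futorny [BF] for vector fields on a commutative torus. Loop and map Virasoro algebras were treated in [GLZ, S]; see [CDS, Mu] for recent results of this type. Less is known for $\LL$. For $n=2$, modules with one-dimensional weight spaces were studied in [ZZ] and highest weight modules in [KR, RZ], and Lin and Tan [LT] treated Harish-Chandra modules with nontrivial action of the center. Derivation algebras of rational quantum tori were considered in [LiZ]. As far as we know, the classification for irrational tori has remained open, and the uniformly bounded modules were not known even for $n=2$. One difficulty is that the part of $\LL$ along a line through the origin is abelian or Heisenberg, so Mathieu's theorem cannot be applied to it.

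Our main tool is the idea used by Guo, Lu and Zhao [GLZ, \S4] for the loop-Virasoro algebra. The elements of a root space that kill a weight space form an ideal of the Laurent polynomial algebra, and uniform boundedness bounds its codimension. The Chinese remainder theorem then reduces the action to truncated algebras. Two independent factors would make the module too large, and the nilpotent parts act trivially. We carry this out for a maximal commutative subalgebra of $A$, using eigenvectors in a completion of the module. The Chinese remainder theorem then leads to infinite matrices over truncated algebras, as in the work of Kac and Radul [KR].

Here is the plan of the paper. Section 2 defines the modules $V^l$, $V^r$, $V(\chi)$ of the intermediate series and the highest weight modules. In Section 3 we show that an irreducible Harish-Chandra module is uniformly bounded or is supported in a half-space (Theorem 3.1). Section 4 constructs the annihilating ideals. In Section 5 we prove that $V^l$, $V^r$ and the $V(\chi)$ are the only nontrivial uniformly bounded irreducible modules (Theorem 5.1). In Section 6 we determine the modules supported in a half-space and obtain the complete classification (Theorem 6.4).

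\sect{\S2. Modules over $\LL$}

Unless stated otherwise, modules $V=\bigoplus_{\mu\in\G}V_\mu$ and submodules are $\G$-graded, and we do not distinguish a module from its shifts. Irreducible modules in this sense are the irreducible weight modules over the extension of $\LL$ by the degree derivations. We put $\supp V=\{\mu\mid V_\mu\ne0\}$. We call $V$ a {\bf Harish-Chandra module} if all $V_\mu$ are finite dimensional, {\bf uniformly bounded} if their dimensions are bounded, and {\bf trivial} if $\LL V=0$. The center acts by scalars on an irreducible Harish-Chandra module. A nontrivial irreducible module has no nonzero invariant vector.

We often use the following fact, which is seen by comparing densities.

\smallskip
\noindent(2.1) {\it A lattice is not covered by one coset of a proper subgroup together with finitely many cosets of subgroups of infinite index.}
\smallskip

Call $a\in\G$ {\bf regular} if the character $f(a,\cdot)$ has infinite order. The other elements form a subgroup of infinite index which contains $R$.

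Let $B_r$ be the set of points of $\G$ with all coordinates in $[-r,r]$, and let $F=\{0,e_1,\dots,e_n\}$. For a subalgebra $\mathfrak s$ of $\LL$ put
$$K_r(\mathfrak s)=\{b\in\G\mid x_a\in\mathfrak s\ \text{for all}\ a\in b+B_r\}.$$

\st{Lemma 2.1.} {\it For $r,s\ge1$ we have $K_r(\mathfrak s)+K_s(\mathfrak s)\subset K_{r+s-1}(\mathfrak s)$. In particular the $x_a$ with $a\in B_2$ generate $\LL$.}

\pf Let $b\in K_r(\mathfrak s)$, $b'\in K_s(\mathfrak s)$ and $c\in\Delta\cap(b+b'+B_{r+s-1})$. We can write $c=a+a'$ with $a+F\subset b+B_r$ and $a'-F\subset b'+B_s$. Since $f(\cdot,c)\ne1$, there is $e\in F$ with $f(a+e,c)\ne1$. Then $[x_{a+e},x_{a'-e}]$ is a nonzero multiple of $x_c$. Finally, $0\in K_2(\mathfrak s)$ implies $0\in K_r(\mathfrak s)$ for all $r$. \qed

We define three kinds of modules on the space $A$, with the center acting as zero. Here $\chi:\G\to\C^*$ is any character.
$$V^l:\ x_av=t^av;\qquad V^r:\ x_av=-vt^a;\qquad A_\chi:\ x_av=t^av-\chi(a)vt^a .$$
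Put $\chi_b=\chi f(b,\cdot)$. In $A_\chi$ we have, for $a\in\Delta$,
$$x_at^b=\sigma(a,b)(1-\chi_b(a))t^{a+b},\qquad x_{-a}x_at^b=(2-\chi_b(a)-\chi_b(-a))t^b. \eqno(2.2)$$
Let $V(\chi)$ be the span of the $t^b$ with $\chi_b\ne1$. The omitted indices form a coset of $R$ or the empty set. We call $V^l$, $V^r$ and the $V(\chi)$ the {\bf modules of the intermediate series}.

\st{Lemma 2.2.} {\it The modules $V^l$, $V^r$, $V(\chi)$ are irreducible, and $A_\chi$ is the direct sum of $V(\chi)$ and a trivial module.}

\pf For $V^l$ and $V^r$, note that $\Delta+\Delta=\G$. For $A_\chi$, join $b$ to $a+b$ when $x_at^b\ne0$. This relation is symmetric by (2.2), and the points with $\chi_b=1$ are isolated. Choose $b'$ such that $\chi_{b'}$ has infinite order. If $\chi_b\ne1$, then (2.1) gives a point outside $b+R$, $b'+R$, $b+\ker\chi_b$ and $b'+\ker\chi_{b'}$. It is joined to both $b$ and $b'$. \qed

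\st{Lemma 2.3.} {\it A nontrivial module $V$ has a nontrivial irreducible subquotient, and $x_aV\ne0$ for every $a\in\Delta$.}

\pf Take a homogeneous $v$ with $M=U(\LL)\LL v\ne0$. By Lemma 2.1, $M$ is finitely generated, so it has an irreducible quotient. This quotient is nontrivial, since $\LL$ is perfect and hence $\LL M=M$. The quotient of $\LL$ by its center is the irreducible module $V(1)$. As $\LL$ is perfect, an ideal containing $x_a$ is all of $\LL$. \qed

Let $\ell:\G\to\Z$ be a surjective homomorphism with kernel $\G_0$, and let $\LL=\bigoplus_k\LL[k]$ be the grading it defines. Let $X$ be an irreducible $\G_0$-graded $\LL[0]$-module, and let $\LL[k]$ act on it as zero for $k>0$. The induced $\LL$-module has a unique irreducible quotient $V(\ell,X)$, called a {\bf highest weight module}. Every irreducible module with $\ell(\supp V)$ bounded above has this form, and $X$ is the space of vectors killed by all $\LL[k]$, $k>0$.

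\sect{\S3. A rough classification}

The bound on multiplicities in the next proof is the usual one, as in [Ma, LZ, MZ].

\st{Theorem 3.1.} {\it Let $V$ be a nontrivial irreducible Harish-Chandra module.

(a) If $V$ is not uniformly bounded, then some nonzero homomorphism $\ell:\G\to\R$ is bounded above on $\supp V$.

(b) For any such $\ell$ and any $\tau\in\R$, the numbers $\dim V_\mu$ with $\ell(\mu)\ge\tau$ are bounded.}

\pf For a homogeneous $v\ne0$, write $K_r(v)$ for $K_r$ of its annihilator in $\LL$. Then $0\notin K_2(v)$. Let $\Sigma$ be the union of all the sets $K_2(v)$. If $\nu-\mu\notin\Sigma$, the operators $x_{\nu-\mu+e}$, $e\in B_2$, have no common kernel on $V_\mu$. Therefore
$$\dim V_\mu\le\sum_{e\in B_2}\dim V_{\nu+e}\qquad\text{if }\nu-\mu\notin\Sigma. \eqno(3.1)$$
So $V$ is uniformly bounded if $\Sigma=\emptyset$. Assume from now on that $\Sigma\ne\emptyset$.

The commutator relations give $K_{r+s}(v)\subset K_r(x_av)$ if $a\in B_{s-2}$; no central term occurs, because $0\notin K_2(v)$. By irreducibility, for any homogeneous $v,w\ne0$ there is $s$ with $K_{r+s}(v)\subset K_r(w)$ for all $r\ge1$. With Lemma 2.1 this gives
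$$kb\in K_r(w)\quad\text{for all large }k, \eqno(3.2)$$
whenever $b\in\Sigma$, $r\ge1$ and $w$ is homogeneous. Hence no nonempty sum of elements of $\Sigma$ is $0$, and some nonzero $\ell:\G\to\R$ is nonnegative on $\Sigma$. It is positive on $\Sigma$, because $b\in\Sigma$ implies $2b+B_1\subset\Sigma$.

Fix $0\ne v\in V_\mu$. Let $\Omega$ be the set of all $c\in K_3(v)$ such that $x_{c-e}V_{\mu+e}=0$ for all $e\in F$. The spaces $V_{\mu+e}$ are finite dimensional, so by (3.2) $\Omega$ contains a set $c_0+B_2$.

\st{Claim 1.} $x_{c-b}x_bv=0$ for all $c\in\Omega$ and $b\in\G$.
\smallskip

Suppose $x_{c-b}x_bv\ne0$. Then $c-b\in\Delta$, so $f(c-e,c-b)\ne1$ for some $e\in F$. We have
$$0=x_{c-e}x_{e-b}x_bv=[x_{c-e},x_{e-b}]x_bv+x_{e-b}[x_{c-e},x_b]v,$$
and the first term on the right is nonzero. Put $b'=b+c-e$. If $b'=0$, the second term is a multiple of $x_cv=0$, which is impossible. Hence $x_{c-b'}x_{b'}v\ne0$. Repeating this $k$ times, we find a point $b''\in b+kc+B_k$ with $x_{b''}v\ne0$. For large $k$ this contradicts $kc\in K_{2k+1}(v)$. Claim 1 is proved.

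\smallskip
If $x_bv\ne0$, Claim 1 gives $c_0-b\in K_2(x_bv)$, so $\ell(b)<\ell(c_0)$. Thus each homogeneous vector is killed by all $x_b$ with $\ell(b)$ large. So there is $\tau_0$ such that $\ell(c)\ge\tau_0$ implies $c\in\Omega$ and $\ell(c-e)\ge1$ for all $e\in F$.

\st{Claim 2.} If $\ell(c)\ge\tau_0$ and $b_1+\dots+b_k=c$, then $x_{b_1}\cdots x_{b_k}v=0$.
\smallskip

We use induction on $k$, the case $k=1$ being clear. Suppose the vector is nonzero. Choose $e\in F$ with $f(c-e,b_1)\ne1$, and apply $x_{c-e}$ to $x_{b_1-c+e}x_{b_2}\cdots x_{b_k}v\in V_{\mu+e}$. The result is zero. Central terms give shorter monomials, which vanish by induction. So there is another nonzero monomial of length $k$ and degree $c$, in which $b_1$ is decreased by $c-e$ and one $b_i$, $i\ge2$, is increased by $c-e$. Repeating this, we obtain nonzero vectors $x_{b_2}\cdots x_{b_k}v$ in which all $\ell(b_i)$ are bounded below and one is arbitrarily large. Commuting that factor to the right shows that such a vector is zero. Claim 2 is proved.

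\smallskip
Since $V=U(\LL)v$, we get $V_{\mu+c}=0$ for $\ell(c)\ge\tau_0$. This proves (a). If a nonzero $\ell'$ is bounded above on $\supp V$, then $\Sigma$ contains all $b$ with $\ell'(b)$ large. So $\Sigma\ne\emptyset$, and $\ell'$ is a positive multiple of $\ell$. Now (b) follows from (3.1), with any fixed $\nu$ such that $\ell'(\nu)\le\tau$. \qed

\sect{\S4. Annihilating ideals}

Fix a maximal subgroup $\G_1\subset\G$ on which $f$ is trivial. Let $r$ be its rank and $G=\G/\G_1$. For $g=c+\G_1$ and $a\in\G_1$ put $g(a)=f(a,c)$. By maximality, this character of $\G_1$ is nontrivial for $g\ne0$. The group $G$ is infinite since $A$ is irrational. So $\G_1$ contains regular elements, and its other elements form a subgroup of infinite index.

Let $A_g$ be the span of the $t^c$, $c\in g$. Then $H=A_0$ is a Laurent polynomial algebra in $r$ variables, and $A_g=Ht^c=t^cH$. For $g\ne0$ we regard $A_g$ as a subspace of $\LL$. Let $\h$ be the span of the $x_a$, $a\in\G_1$. For $a\in\G_1$ and $x\in A_g$, $g\ne0$, we have
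$$[x_a,x]=(1-g(a)^{-1})\,t^ax. \eqno(4.1)$$

Consider an $\LL$-module, not necessarily graded, on which the center acts by scalars and $C(\G_1)$ acts as zero. For a finite dimensional $\h$-stable subspace $Y$ and $g\ne0$, put
$$I_g(Y)=\{x\in A_g\mid xY=0\}.$$
Call $Y$ {\bf small} if each $I_g(Y)$ has finite codimension in $A_g$, or equivalently if each $A_gY$ is finite dimensional. Parts (a) and (b) below are the analogs of the first steps in the proof of [GLZ, Theorem 4.4].

\st{Lemma 4.1.} {\it (a) $I_g(Y)=J_gA_g$ for an ideal $J_g$ of $H$.

(b) If $g,g',g+g'\ne0$, then $I_g(Y)I_{g'}(Y)\subset I_{g+g'}(Y)$, where the product is taken in $A$.

(c) If $Y$ is small, every vector of $U(\LL)Y$ lies in a small subspace.}

\pf (a) By (4.1), $I_g(Y)$ is stable under multiplication by those $t^a$ with $g(a)\ne1$. These generate $H$.

(b) Let $x\in I_g(Y)$, $x'\in I_{g'}(Y)$ and $a\in\G_1$. By (a), the element $[t^ax,x't^{-a}]=g(a)g'(a)xx'-x'x$ kills $Y$. Use this for $a=0$ and for some $a$ with $g(a)g'(a)\ne1$.

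(c) The space $A_gY$ is $\h$-stable and equals a finite sum $\sum y_iY$ with $y_i\in A_g$. It is small, because $A_{g'}y_iY\subset y_iA_{g'}Y+[A_{g'},y_i]Y$. \qed

For the rest of this section, $V$ is a nontrivial irreducible Harish-Chandra module such that for each $g\in G$
$$d_g:=\sup_{\mu\in g}\dim V_\mu<\infty .$$
We call $\widehat V^g=\prod_{\mu\in g}V_\mu$ a {\bf row}, and put $\widehat V=\bigoplus_g\widehat V^g$. This is an $\LL$-module. The homogeneous components of the vectors in any nonzero $\LL$-stable subspace of $\widehat V$ span $V$. In particular $\widehat V$ has no nonzero invariant vector.

\st{Lemma 4.2.} {\it (a) $C(\G_1)$ acts as zero on $V$.

(b) Let $a_1,\dots,a_k$, not necessarily distinct, generate a subgroup of finite index $N$ in $\G_1$. Then $y=\prod_ix_{a_i}x_{-a_i}$ satisfies on $\widehat V^g$ a nonzero polynomial of degree at most $(N+1)d_g$.

(c) Let $a_1,\dots,a_r\in\G_1$ be linearly independent. There is no infinite sequence $\psi_1,\psi_2,\dots$ of eigenvalues of $\h$ on one row such that, for each $i$, the sequence $\psi_k(x_{a_i})\psi_k(x_{-a_i})$ takes every value only finitely often.}

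\pf (a) Let $a\in\G_1$ be regular. If $C(a)$ acts as a nonzero scalar, then $x_{\pm a},x_{\pm2a}$ give an action of the second Weyl algebra on $\bigoplus_kV_{\mu+ka}$. Its cyclic submodules have linear growth, contrary to Bernstein's inequality. The regular elements generate $\G_1$, so (a) follows. In particular the elements of $\h$ commute on $V$.

(b) The operator $x_{a_i}$ maps the part of $V_\mu$ on which $y$ is invertible isomorphically onto the corresponding part of $V_{\mu+a_i}$. So the characteristic polynomial of $y$ on this part depends only on $\mu$ modulo $\sum\Z a_i$. Multiply the resulting $N$ polynomials and $y^{d_g}$.

(c) By (b), both $y=\prod_{i=1}^rx_{a_i}x_{-a_i}$ and $x_{a_1}x_{-a_1}y$ have finitely many eigenvalues on the row. For such a sequence $\psi_k(y)\ne0$ for large $k$. So $\psi_k(x_{a_1}x_{-a_1})$ would take only finitely many values. \qed

\st{Proposition 4.3.} {\it Some row contains an eigenvector $w$ of $\h$ such that $\C w$ is small. If $V$ is uniformly bounded, there is $D$ such that each of the ideals $J_g$ of $\C w$ has at most $D$ zeros.}

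\pf Choose regular elements $a_1,\dots,a_{4r-3}$ of $\G_1$, any $r$ of which are linearly independent. Call $c\in\G$, or its class in $G$, {\bf generic} if $f(a_i,c)\ne1$ for all $i$. By (2.1), any $b\in\Delta$ is a sum of generic elements $c$ and $b-c$ with $f(c,b)\ne1$. So the $x_c$ with $c$ generic generate $\LL$.

Let $V'$ be the graded dual of $V$. The polynomial ring in the $x_{\pm a_i}$ acts on $V'$. Since this ring is noetherian, some $v\ne0$ in $V'$ has a prime annihilator $\mathfrak p$. One of two things happens.

The first possibility is that, for $2r-1$ indices $i$, one of $x_{\pm a_i}$ is not in $\mathfrak p$. Then the product of these elements is not nilpotent on $v$. The second is that, for $2r-1$ indices $i$, both $x_{\pm a_i}$ kill $v$. Then choose a generic $c$ with $x_cv\ne0$. By (4.1), $x_{a_i}x_{-a_i}$ multiplies $x_cv$ by a nonzero scalar for these $i$.

In either case, after renumbering and changing signs, $y=x_{a_1}\cdots x_{a_{2r-1}}$ is not locally nilpotent on some $M=\bigoplus_{\mu\in g}V'_\mu$. The localization $M[y^{-1}]$ is nonzero and graded, with finite dimensional components. So it is free of finite rank over $\C[x_{a_1}^{\pm1},\dots,x_{a_r}^{\pm1}]$, and hence has a one-dimensional quotient as a module over $U(\h)[y^{-1}]$. The induced functional on $M$ is nonzero. It is a vector $w$ in a row of $\widehat V$, and it is an eigenvector of $\h$ whose eigenvalue $\psi$ satisfies $\psi(x_{a_i})\ne0$ for $i\le2r-1$.

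Let $g$ be generic. By (4.1), $x_{a_i}x_{-a_i}$ acts on $A_gw\simeq H/J_g$ as multiplication by
$$F_i=\big(\psi(x_{a_i})+(1-g(a_i)^{-1})t^{a_i}\big)\big(\psi(x_{-a_i})+(1-g(a_i))t^{-a_i}\big).$$
For $i\le2r-1$ this is a nonconstant Laurent polynomial in $t^{a_i}$. Let $I$ be an $r$-element subset of $\{1,\dots,2r-1\}$, let $F_I=\prod_{i\in I}F_i$, and let $j\in I$. By Lemma 4.2(b), $J_g$ contains $P(F_I)$ and $P'(F_jF_I)$ for some nonzero polynomials $P,P'$.

These finitely many elements have only finitely many common zeros. Indeed, on an irreducible subvariety of positive dimension, at most $r-1$ of the $t^{a_i}$ are constant. So there is a set $I$ for which all $F_i$, $i\in I$, are nonconstant on it. Then $F_I$ and $F_jF_I$ cannot both be constant on it. Thus $J_g$ has finite codimension. If $V$ is uniformly bounded, the degrees of $P$ and $P'$ are bounded independently of $g$, and B\'ezout's inequality bounds the number of zeros.

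By (2.1), any $g\ne0$ is a sum of two generic classes. Lemma 4.1(b) completes the proof. \qed

\sect{\S5. Uniformly bounded modules}

\st{Theorem 5.1.} {\it A nontrivial uniformly bounded irreducible module $V$ is isomorphic to $V^l$, $V^r$ or some $V(\chi)$.}

\pf Every $a\in\G$ lies in some subgroup $\G_1$ as in \S4. So the center acts as zero by Lemma 4.2(a), and $V$ is a module over $[A,A]$. Fix $\G_1$, take $w$, $\psi$, $D$ from Proposition 4.3, and put $W=U(\LL)w\subset\widehat V$.

Let $T$ be the set of characters of the algebra $H$, and $\m_z$ the kernel of $z\in T$. For $g=c+\G_1$ put $h^g=t^{-c}ht^c$ and $(gz)(h)=z(h^g)$. Thus $(gz)(t^a)=g(a)z(t^a)$, and $G$ acts freely on $T$. The elements $h-h^g$ span $\h$.

Let $H^\circ$ be the space of functionals on $H$ that vanish on an ideal of finite codimension. By the Chinese remainder theorem $H^\circ=\bigoplus_{z\in T}H_z^\circ$, where $H_z^\circ$ consists of the functionals vanishing on a power of $\m_z$. The group $G$ acts by $(g\varphi)(h)=\varphi(h^g)$, and $gH^\circ_z=H^\circ_{gz}$.

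\st{Claim 1.} $\psi$ is the restriction to $\h$ of some $\varphi\in H^\circ$.
\smallskip

Put $\varphi_g(h)=\psi(h-h^g)$. Then $\varphi_{g+g'}=\varphi_g+g\varphi_{g'}$. Since $[ht^c,t^{-c}h']=hh'-(hh')^g$, the functional $\varphi_g$ lies in $H^\circ$ and has at most $2D$ nonzero components.

Fix $g$ of infinite order, and put $\varphi=\sum_{i\ge0}(ig)\varphi_g\in\prod_zH_z^\circ$. Each component is a finite sum. On any finite subset of $T$, the components of $\varphi$ agree with those of $\varphi_{kg}$ for large $k$. So $\varphi$ has at most $2D$ nonzero components, and $\varphi\in H^\circ$. For any $g'$ we have, with $1$ denoting the identity operator,
$$(1-g)\varphi_{g'}=(1-g')\varphi_g=(1-g)(1-g')\varphi .$$
The operator $1-g$ is injective on $H^\circ$. Hence $\varphi_{g'}=(1-g')\varphi$ for all $g'$, which proves Claim 1.

\smallskip
Give $A_g$ the topology defined by the subspaces $JA_g$, with $J$ an ideal of finite codimension in $H$. Multiplication $A_g\times A_{g'}\to A_{g+g'}$ is continuous. The subspace $\h$ is dense in $H$, since $H^\circ$ has no nonzero $G$-invariant element. For each $g$, the vector $w$ is killed by an open subspace of $[A,A]\cap A_g$. This property passes to all vectors of $W$ by the commutator relations. So the action on $W$ extends by continuity to the Lie algebra of the associative algebra
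$$\widehat A=\bigoplus_g\widehat A_g,\qquad \widehat A_g=\widehat Ht^c,\qquad \widehat H=\prod_{z\in T}\varprojlim H/\m_z^k .$$
We write $\xi\cdot u$ for this action and $\xi\eta$ for the product in $\widehat A$.

Let $1_z\in\widehat H$ be the idempotent at $z$, and put $A_{yz}=1_y\widehat A1_z$. This space is $1_y\widehat A_g$ if $y=gz$, and it is zero if $y$ and $z$ lie in different orbits. Each $\xi\in\widehat A$ acts on each vector of $W$ through finitely many of its components $1_y\xi1_z$.

In each orbit choose a point $o$, and for $y$ in the orbit choose $c_y\in\G$ whose class moves $o$ to $y$. The elements $E_{yz}=t^{c_y}1_ot^{-c_z}$ are matrix units. We have
$$A_{yz}=\C E_{yz}\oplus N_{yz},\qquad N_{yz}=\m_yA_{yz}=A_{yz}\m_z .$$
Writing an element of $A_{yz}$ as a product and taking a commutator gives:

\smallskip
\noindent(5.1) {\it Let $m\ne y,z$ lie in the orbit of $y$ and $z$. If $A_{ym}$ and $A_{mz}$ kill $u$, then so does $A_{yz}$, provided that $y\ne z$ or $A_{mm}\cdot u=0$.}
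\smallskip

The next claim is the large annihilator condition of [DPS].

\st{Claim 2.} There is a finite set $S\subset T$ such that $A_{yz}\cdot w=0$ for all $y,z\notin S$.
\smallskip

Call $(y,z)$ bad if $y\ne z$ and $A_{yz}\cdot w\ne0$. If $y=gz$, we call $g$ the difference of the pair. At most $D$ bad pairs have a given difference.

Suppose that $(y_i,z_i)$, $1\le i\le k$, are pairwise disjoint bad pairs, with differences $g_i$. There are arbitrarily large finite sets $K=-K\subset G$ with $|\bigcup_i(g_i+K)|\le2|K|$. For each $i$ and each $m\in Kz_i\setminus\{y_i,z_i\}$, one of $(y_i,m)$ and $(m,z_i)$ is bad by (5.1). Each pair arises at most twice in this way, and the differences lie in a set of size at most $3|K|$. Hence $k(|K|-2)\le6D|K|$, so $k\le6D$. Let $S$ consist of the points of a maximal disjoint family of bad pairs, together with the support of $\varphi$. Claim 2 is proved.

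\smallskip
For $j\notin S$ put $P_j=\bigoplus_{s\in S}A_{js}$ and $Q_j=\bigoplus_{s\in S}A_{sj}$.

\st{Claim 3.} $P_j\cdot P_k\cdot w=Q_j\cdot Q_k\cdot w=0$ for distinct $j,k\notin S$.
\smallskip

Suppose that $\xi\cdot\eta\cdot w\ne0$ with $\xi\in A_{js}$, $\eta\in A_{ks'}$ and $s,s'\in S$. Let $j',k'\notin S\cup\{j,k\}$ be distinct points in the orbits of $j$ and $k$ respectively. By Claim 2,
$$E_{jj'}\cdot E_{kk'}\cdot(E_{j'j}\xi)\cdot(E_{k'k}\eta)\cdot w=\xi\cdot\eta\cdot w .$$
So the finite dimensional $\h$-stable space $A_{j's}\cdot A_{k's'}\cdot w$ is nonzero. The only eigenvalue of $\h$ on it is $\psi-s-s'+j'+k'$.

Choose linearly independent regular $a_1,\dots,a_r\in\G_1$. By (2.1) there is $g$ such that no $g(a_i)$ is a root of unity. Take $j'=(pg)j$ and $k'=(-pg)k$ for large integers $p$. All the resulting spaces lie in one row. The eigenvalue of $x_{a_i}x_{-a_i}$ is a Laurent polynomial in $g(a_i)^p$, whose coefficient of degree $2$ is $j(t^{a_i})k(t^{-a_i})\ne0$. This contradicts Lemma 4.2(c). The proof for $Q_j,Q_k$ is the same, with eigenvalue $\psi+s+s'-j'-k'$. Claim 3 is proved.

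\smallskip
Let $E=\bigoplus_o\widehat A1_o/\widehat A1_o\m_o$ and $E^*=\bigoplus_o1_o\widehat A/\m_o1_o\widehat A$. They are a left and a right $\widehat A$-module, with bases $v_z$ and $v_z^*$ $(z\in T)$ on which the $E_{yz}$ act as matrix units.

\st{Claim 4.} $W$ has a nonzero $\LL$-stable subspace $W'$ which embeds, as an ungraded module, in $E$, $E^*$ or $E\otimes E^*$.
\smallskip

For distinct $j,k\notin S$ put $M_{jk}=P_j\cdot Q_k\cdot w$. This space is finite dimensional.

{\bf Case 1.} Some $M_{jk}$ is nonzero.

Let $u=\xi\cdot\eta\cdot w$ with $\xi\in P_j$ and $\eta\in Q_k$. Since $[\xi,\eta]\in A_{jk}$ kills $w$, we also have $u=\eta\cdot\xi\cdot w$. Let $m\notin S\cup\{j,k\}$. By Claim 2,
$$\begin{array}{ll}
\zeta\cdot u=(\zeta\xi)\cdot\eta\cdot w&\text{for }\zeta\in A_{jj}+A_{mj},\\
\zeta\cdot u=-\xi\cdot(\eta\zeta)\cdot w&\text{for }\zeta\in A_{kk}+A_{km}.
\end{array}\eqno(5.2)$$

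Next, $\zeta\in A_{mz}$ kills $u$ if $z\ne j$. For $z\notin S$, it commutes with $\xi$ and $\eta$ and kills $w$. For $z\in S$ we have
$$\zeta\cdot u=\eta\cdot\zeta\cdot\xi\cdot w+(\zeta\eta)\cdot\xi\cdot w .$$
The first term vanishes by Claim 3. The second vanishes because $\zeta\eta\in A_{mk}$ commutes with $\xi$ and kills $w$. Symmetrically, $A_{ym}$ kills $u$ if $y\ne k$. By (5.1),
$$A_{yz}\cdot M_{jk}=0\qquad\text{if }y\ne k\text{ and }z\ne j. \eqno(5.3)$$
Formulas (5.2) and (5.3) hold for every pair of distinct points $j,k\notin S$.

We now remove the nilpotent parts. By (5.2), $N_{jj}$ and $N_{kk}$ act on $M_{jk}$ by commuting nilpotent operators. Choose $v\ne0$ in $M_{jk}$ killed by both. By (5.2), $v$ is killed by $N_{mj}=A_{mj}N_{jj}$ and by $N_{km}=N_{kk}A_{km}$. Taking commutators and using (5.3), we see that $v$ is killed by every $N_{yz}$, except possibly $N_{kj}$.

Let $\theta\in N_{kj}$ and $\zeta\in A_{mz}$. If $z\ne j$, then $\zeta$ and $[\zeta,\theta]\in N_{mj}$ both kill $v$, so $\zeta\cdot\theta\cdot v=0$. If $z=j$, then $\zeta$ commutes with $\theta$, and $\zeta\cdot v$ is a vector of $M_{mk}$ killed by $N_{kk}$. By (5.2) for the pair $(m,k)$, it is killed by $N_{kj}$. So again $\zeta\cdot\theta\cdot v=0$. Symmetrically, every $A_{ym}$ kills $\theta\cdot v$. By (5.1) the vector $\theta\cdot v$ is invariant, hence zero.

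Thus the ideal $\bigoplus N_{yz}$ of $\bigoplus A_{yz}$ kills $v$. It therefore kills the subspace $W'$ generated by $v$ under $\bigoplus A_{yz}$, and this subspace is $\widehat A$-stable. By (5.2) and (5.3),
$$E_{jj}\cdot v=v,\quad E_{kk}\cdot v=-v,\quad E_{yz}\cdot v=0\ \ (y\ne k,\ z\ne j),$$
$$E_{mj}\cdot E_{mj}\cdot v=E_{km}\cdot E_{km}\cdot v=0 .$$
The vector $v_j\otimes v_k^*$ satisfies the same relations.

Take any large finite subset of $T$. Order its points in each orbit so that $j$ comes first, $k$ comes last, and their neighbors lie outside $S\cup\{j,k\}$. The relations above then include the standard defining relations of a finite dimensional irreducible module over the corresponding direct sum of general linear Lie algebras. Hence $v$ and $v_j\otimes v_k^*$ have the same annihilator in its enveloping algebra. Passing to the union, $W'$ embeds in $E\otimes E^*$.

{\bf Case 2.} All $M_{jk}$ are zero, and some $P_j\cdot w$ is nonzero.

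We repeat Case 1 with $u=\xi\cdot w$, omitting $\eta$ and $k$. Here $P_m\cdot u=0$ by Claim 3, and $Q_m\cdot u=0$ by assumption. So $A_{yz}\cdot u=0$ for all $z\ne j$. A nonzero $v\in P_j\cdot w$ killed by $N_{jj}$ is killed by all $N_{yz}$, and it generates a copy of the submodule of $E$ generated by $v_j$.

{\bf Case 3.} All $M_{jk}$ and all $P_j\cdot w$ are zero.

Some $Q_k\cdot w$ is nonzero. Otherwise (5.1) would show that every $A_g$, $g\ne0$, kills $w$, and these spaces generate $\LL$. As in Case 2, we obtain a submodule of $E^*$. Claim 4 is proved.

\smallskip
By Claim 4, $W'$ is killed by the kernel of one of the graded homomorphisms $\pi:U(\LL)\to B$ given by
$$\begin{array}{ll}
B=A,&\pi(x_a)=t^a;\\
B=A^{\rm op},&\pi(x_a)=-t^a;\\
B=A\otimes A^{\rm op},&\pi(x_a)=t^a\otimes1-1\otimes t^a .
\end{array}$$
A homogeneous element that kills $W'$ kills the homogeneous components of its vectors, and these span $V$. So $\ker\pi$ kills $V$. In the first two cases $\pi$ is surjective, and $V$ is $V^l$ or $V^r$.

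In the third case, the degree zero part $B_0$ has the basis $s_a=t^a\otimes t^{-a}$, and $s_as_b=s_{a+b}$. Since $\pi(x_ax_{-a})=2-s_a-s_{-a}$ for $a\in\Delta$, the commutative algebra $B_0$ is integral over $\pi(U(\LL)_0)$. A nonzero $V_\mu$ is a simple $U(\LL)_0$-module, so it is given by a character of $\pi(U(\LL)_0)$. This character extends to $B_0$, say by $s_a\mapsto\chi(a)^{-1}$. Then $V_\mu$ is isomorphic to the degree zero component of $A_\chi$. An irreducible module is determined by any nonzero component, viewed as a $U(\LL)_0$-module. By Lemma 2.2, $V\simeq V(\chi)$. \qed

\sect{\S6. Highest weight modules and the complete classification}

In the next two lemmas, $V$ is a nontrivial irreducible Harish-Chandra module, and $\ell:\G\to\R$ is a nonzero homomorphism which is bounded above on $\supp V$.

\st{Lemma 6.1.} {\it The group $\ell(\G)$ is cyclic.}

\pf Suppose not. By the Euclidean algorithm, $\G$ has bases $e_1^{(k)},\dots,e_n^{(k)}$ with $\epsilon_k=\max_i|\ell(e_i^{(k)})|\to0$. For $a\in\Z^n$ write $a^{(k)}=\sum a_ie_i^{(k)}$. Let $\tau=\sup\ell(\supp V)$, and choose $\mu_k\in\supp V$ with $\ell(\mu_k)>\tau-\epsilon_k$. By Theorem 3.1(b), there is $d$ such that $\dim V_\mu\le d$ whenever $\ell(\mu)\ge\tau-1$.

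Fix a nonprincipal ultrafilter on the positive integers. The ultrapower of $\C$ is a field isomorphic to $\C$. The sequences $\sigma(a^{(k)},b^{(k)})$ define a bicharacter with values in this field. Its quantum torus is irrational, since for each $k$ some $f(e_i^{(k)},e_j^{(k)})$ is not a root of unity.

Let $V^*_a$ be the ultraproduct of the spaces $V_{\mu_k+a^{(k)}}$. Then $\dim V_a^*\le d$, and $V^*=\bigoplus_aV^*_a$ is a module over the corresponding Lie algebra, with $x_a$ acting as the sequence $x_{a^{(k)}}$. It is nontrivial, because for each $k$ the $x_{a^{(k)}}$, $a\in B_2$, generate $\LL$. Its support lies in the half-space $\ell^*\le1$, where $\ell^*(a)=\lim\ell(a^{(k)})/\epsilon_k$ is a nonzero homomorphism. By Lemma 2.3, $V^*$ has a nontrivial irreducible subquotient. No module in Theorem 5.1 is supported in a half-space, so we have a contradiction. \qed

We may now assume that $\ell(\G)=\Z$, so that $V=V(\ell,X)$. Put $\G_0=\ker\ell$, and fix $\beta$ with $\ell(\beta)=1$.

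\st{Lemma 6.2.} {\it All values of $f$ on $\G_0\times\G_0$ are roots of unity.}

\pf Suppose that $a_1,a_2\in\G_0$ and $f(a_1,a_2)$ is not a root of unity. By Lemma 2.3, $V$ has a nontrivial irreducible subquotient over the subalgebra $\LL(\Z a_1+\Z a_2+\Z\beta)$. So we may assume $\G_0=\Z a_1+\Z a_2$.

By Theorem 3.1(b), $X$ is uniformly bounded. By Theorem 5.1, it is trivial or of the intermediate series over $\LL(\G_0)$. Let $C(\beta)$ act by $\gamma$, and let $v\in X$ be homogeneous and nonzero. By (2.2), $x_bx_{-b}v=N(b)v$ for $0\ne b\in\G_0$, where
$$N=0,\qquad N=1,\qquad\text{or}\qquad N=2-\theta-\theta^{-1}\ \text{ for a character }\theta\ne1\text{ of }\G_0 .$$
The first case occurs only if $X$ is trivial over $\LL(\G_0)$.

Let $b,b'$ range over the elements of $\G_0$ with $\beta\pm b,\ \beta\pm b'\in\Delta$; this excludes at most two elements. Put $p_\pm=x_{\beta\pm b'}$ and $m_\pm=x_{-\beta\pm b}$. Then
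$$p_+p_-m_+m_-v=\big([p_+,m_+][p_-,m_-]+[p_+,m_-][p_-,m_+]+[p_+,[[p_-,m_+],m_-]]\big)v .$$
With $\omega(a,a')=f(a,a')+f(a',a)$, this equals $M(b',b)v$, where
\begin{align*}
M(b',b)={}&\big(\omega(b,b')-\omega(\beta,b+b')\big)N(b+b')\\
&+\big(\omega(b,b')-\omega(\beta,b-b')\big)\big(N(b-b')-\gamma\big)+\gamma^2(\delta_{b,b'}+\delta_{b,-b'}).
\end{align*}
All the vectors $m_+m_-v$ lie in one weight space, so the matrix $M$ has finite rank. The terms that involve neither $\omega(b,b')$ nor a Kronecker symbol also form a matrix of finite rank.

First let $b,b'$ be positive multiples of $a_1$. Then $\omega(b,b')=2$, so $M$ differs from $\gamma^2$ times the identity by a matrix of finite rank. Hence $\gamma=0$.

It follows that the matrix $\omega(b,b')\big(N(b+b')+N(b-b')\big)$ has finite rank. Suppose $N\ne0$. As a function of $b$, the second factor is a linear combination of $1,\theta,\theta^{-1}$ in which the coefficient of $1$ is nonzero. So for all large $k$, the row $b'=ka_1$ is a linear combination of characters in which $f(ka_1,\cdot)$ occurs. These characters are distinct, and distinct characters are linearly independent outside any finite set. Hence the rank is infinite, a contradiction. Thus $N=0$ and $\gamma=0$. Then $\LL[0]X=0$ and $V$ is trivial, contrary to our assumption. \qed

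Now let $\ell:\G\to\Z$ be any surjection such that $f$ has finite order on $\G_0=\ker\ell$, and let $\ell(\beta)=1$. Since $A$ is irrational, $R\subset\G_0$. Let $A[0]$ be the span of the $t^a$, $a\in\G_0$, and put $\mathfrak g=[A[0],A[0]]$. The center $Z$ of $A[0]$ is spanned by the $t^a$ with $a$ in the radical $\G_2$ of $f|_{\G_0}$, and $\G_2$ has finite index in $\G_0$.

Let $Y$ be a finite dimensional ungraded irreducible $\LL[0]$-module. Taking traces shows that $C(\G_0)$ acts as zero. So the $x_a$, $a\in\G_2$, act by scalars $\psi_a$, and $C(\beta)$ acts by a scalar $\gamma$. Thus $Y$ is given by these scalars and an irreducible module over $\mathfrak g$. The algebra $\mathfrak g$ is zero or a multiloop algebra of type $A$, whose finite dimensional irreducible modules are tensor products of evaluation modules [La].

For $h\in Z$, the element $[t^\beta,t^{-\beta}h]$ of $\LL$ acts on $Y$ by a scalar $\varphi_Y(h)$, where
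$$\varphi_Y(t^a)=(1-f(a,\beta))\psi_a+\delta_{a,0}\gamma,\qquad a\in\G_2 .$$
Call $Y$ {\bf admissible} if $\varphi_Y$ vanishes on an ideal of finite codimension in $Z$. Equivalently, $a\mapsto\varphi_Y(t^a)$ is an exp-polynomial function on $\G_2$ in the sense of [BZ].

The {\bf loop module} $Y[\G_0]$ (cf. [CP]) has a copy of $Y$ in each degree $\mu\in\G_0$. The element $x_a$ maps the copy in degree $\mu$ to the copy in degree $\mu+a$ as it acts on $Y$. For $n=2$, criteria of the following kind go back to [KR, RZ].

\st{Theorem 6.3.} {\it In this setting, $V(\ell,X)$ is a Harish-Chandra module if and only if $X$ is a quotient of $Y[\G_0]$ for some admissible $Y$.}

\pf Choose $\G_1$ maximal among the subgroups of $\G_0$ on which $f$ is trivial. It has finite index in $\G_0$. It is also maximal in $\G$, because $A$ is irrational. We use the notation of \S4, and put $G_0=\G_0/\G_1$.

The algebra $\mathfrak g$ is spanned by the spaces $A_g$ and $[A_g,A_{-g}]$ with $0\ne g\in G_0$, and its bracket is $Z$-bilinear. So if a subspace is killed by $C(\G_0)$ and by $JA_g$ for all these $g$, where $J$ is an ideal of $Z$, then it is killed by the ideal $J^2\mathfrak g$.

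Suppose first that $V=V(\ell,X)$ is a Harish-Chandra module; we may assume that it is nontrivial. By Theorem 3.1(b), Proposition 4.3 applies and gives a vector $w$. Apply elements of positive degree to $w$ as long as the result is nonzero. In this way we reach the sum $\widehat X$ of the finitely many top rows. By Lemma 4.1(c), $\widehat X$ contains an eigenvector $w'$ of $\h$ such that every vector of $Y_0=U(\LL[0])w'$ lies in a small subspace. By the preceding paragraph, an ideal of finite codimension in $\mathfrak g$ kills $Y_0$. The $x_a$, $a\in\G_2$, act on $Y_0$ by scalars. So the image of $\LL[0]$ in ${\rm End}\,Y_0$ is finite dimensional.

This image is spanned by scalars, by elements of $\h$, and by generalized eigenvectors $x$ of ${\rm ad}\,\h$ coming from the $A_g$, $0\ne g\in G_0$. By (4.1), the eigenvalue of such an $x$ is $\varepsilon(x_a)=(1-g(a)^{-1})z(t^a)$ for some character $z$ of $H$. If $x$ were not locally nilpotent on $Y_0$, then $\h$ would have eigenvalues $\psi'+k\varepsilon$ on $\widehat X$ for some $\psi'$ and all $k\ge0$. Infinitely many of them would occur in one row. Choosing linearly independent $a_1,\dots,a_r$ with $g(a_i)\ne1$, we would contradict Lemma 4.2(c). So all our spanning elements act locally finitely, and $Y_0$ is finite dimensional by the PBW theorem.

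Let $Y\subset Y_0$ be an irreducible submodule. Taking homogeneous components defines a surjection $Y[\G_0]\to X$. Since $Y$ is small, $t^{-\beta}JY=0$ for some ideal $J$ of finite codimension in $Z$. Also $t^\beta Y=0$. Hence $\varphi_Y(J)=0$.

Conversely, let $Y$ be admissible, and let $\overline V$ be the irreducible $\Z$-graded $\LL$-module with top component $Y$. By Lemma 4.1(a) and the second paragraph of this proof, there is an ideal $J$ of finite codimension in $Z$ with $J\mathfrak gY=0$ and $\varphi_Y(J)=0$. Put $J'=J\cap t^\beta Jt^{-\beta}$.

Let $h\in J'$ and $b,b'\in\G_0$, and consider $[t^{\beta+b},t^{-\beta+b'}h]$. If $b+b'\notin\G_2$, it lies in $J\mathfrak g$. If $b+b'\in\G_2$, it acts on $Y$ by $\varphi_Y(h')$ for some $h'\in J$. In both cases it kills $Y$. By irreducibility, $\LL[-1]J'$ kills $Y$ in $\overline V$. By Lemma 4.1(b), $Y$ is small. By Lemma 4.1(c) and induction on the degree, all components of $\overline V$ are finite dimensional.

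The loop module $\overline V[\G_0]$, formed using $\G=\G_0\oplus\Z\beta$, is therefore a Harish-Chandra module. Its submodule generated by $Y[\G_0]$ maps onto $V(\ell,X)$. \qed

Theorems 3.1, 5.1, 6.3 and Lemmas 6.1, 6.2 together give our main result.

\st{Theorem 6.4.} {\it Let $A$ be an irrational quantum torus in $n\ge2$ variables. Up to a shift of the grading, the irreducible Harish-Chandra modules over $\LL$ are exactly the following:

(a) the one-dimensional trivial module;

(b) the modules $V^l$, $V^r$ and $V(\chi)$, $\chi\in{\rm Hom}(\G,\C^*)$, of the intermediate series;

(c) the highest weight modules $V(\ell,X)$, where $f$ has finite order on $\G_0=\ker\ell$, and $X$ is an irreducible quotient of $Y[\G_0]$ for an admissible $Y$.}

\medskip
If $R=0$, the modules in this list on which the center acts as zero are the irreducible Harish-Chandra modules over ${\rm Der}\,A$. For generic parameters there is no $\ell$ as in (c), so we obtain

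\st{Corollary 6.5.} {\it Suppose that $n\ge3$ and that the $q_{ij}$, $i<j$, are multiplicatively independent. Then every nontrivial irreducible Harish-Chandra module over $\LL$, or over ${\rm Der}\,A$, is of the intermediate series. In particular the center of $\LL$ acts as zero, and all weight spaces have dimension at most one.}

\st{Example.} Let $n=2$, so that $\LL$ is the sine algebra. Every surjection $\ell:\G\to\Z$ is allowed in (c). Write $\G_0=\Z a$ and $q=f(a,\beta)$. The module $Y$ is one-dimensional, and it is given by scalars $\psi_{ka}$ $(k\ne0)$ and $\gamma$. It is admissible exactly when the sequence with terms $(1-q^k)\psi_{ka}$ for $k\ne0$, and $\gamma$ for $k=0$, is exp-polynomial.

For instance, $\psi_{ka}=(1-q^k)^{-1}$ and $\gamma=1$ give a Harish-Chandra module. If all $\psi_{ka}$ vanish and $\gamma\ne0$, the highest weight module has an infinite dimensional weight space.

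\sect{References}

\begin{description}
\item[{[BGK]}] S. Berman, Y. Gao and Y. Krylyuk, Quantum tori and the structure of elliptic quasi-simple Lie algebras, {\it J. Funct. Anal.} 135 (1996), 339--389.

\item[{[BF]}] Y. Billig and V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} 720 (2016), 199--216.

\item[{[BZ]}] Y. Billig and K. Zhao, Weight modules over exp-polynomial Lie algebras, {\it J. Pure Appl. Algebra} 191 (2004), 23--42.

\item[{[CP]}] V. Chari and A. Pressley, New unitary representations of loop groups, {\it Math. Ann.} 275 (1986), 87--104.

\item[{[CDS]}] H. Chen, X. Dai and Y. Su, Classification of simple Harish-Chandra modules over the loop mirror Heisenberg-Virasoro algebra, arXiv:2608.30187.

\item[{[DPS]}] E. Dan-Cohen, I. Penkov and V. Serganova, A Koszul category of representations of finitary Lie algebras, {\it Adv. Math.} 289 (2016), 250--278.

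\item[{[FFZ]}] D. Fairlie, P. Fletcher and C. Zachos, Trigonometric structure constants for new infinite-dimensional algebras, {\it Phys. Lett. B} 218 (1989), 203--206.

\item[{[GLZ]}] X. Guo, R. Lu and K. Zhao, Classification of irreducible Harish-Chandra modules over the loop-Virasoro algebra, arXiv:0801.4217.

\item[{[KR]}] V. Kac and A. Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, {\it Comm. Math. Phys.} 157 (1993), 429--457.

\item[{[KPS]}] E. Kirkman, C. Procesi and L. Small, A $q$-analog for the Virasoro algebra, {\it Comm. Algebra} 22 (1994), 3755--3774.

\item[{[La]}] M. Lau, Representations of multiloop algebras, {\it Pacific J. Math.} 245 (2010), 167--184.

\item[{[LT]}] W. Lin and S. Tan, Harish-Chandra modules for the $q$-analog Virasoro-like algebra, {\it J. Algebra} 297 (2006), 254--272.

\item[{[LiZ]}] G. Liu and K. Zhao, Irreducible Harish-Chandra modules over the derivation algebras of rational quantum tori, {\it Glasgow Math. J.} 55 (2013), 677--693.

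\item[{[LZ]}] R. Lu and K. Zhao, Classification of irreducible weight modules over higher rank Virasoro algebras, {\it Adv. Math.} 206 (2006), 630--656.

\item[{[Ma]}] O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, {\it Invent. Math.} 107 (1992), 225--234.

\item[{[MZ]}] V. Mazorchuk and K. Zhao, Supports of weight modules over Witt algebras, {\it Proc. Roy. Soc. Edinburgh Sect. A} 141 (2011), 155--170.

\item[{[Mu]}] S. Mukherjee, Classification of irreducible Harish-Chandra modules over extended divergence-zero Lie algebras, arXiv:2605.03985.

\item[{[RZ]}] S. Eswara Rao and K. Zhao, Highest weight irreducible representations of rank 2 quantum tori, {\it Math. Res. Lett.} 11 (2004), 615--628.

\item[{[S]}] A. Savage, Classification of irreducible quasifinite modules over map Virasoro algebras, {\it Transform. Groups} 17 (2012), 547--570.

\item[{[ZZ]}] H. Zhang and K. Zhao, Representations of the Virasoro-like algebra and its $q$-analog, {\it Comm. Algebra} 24 (1996), 4361--4372.
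\end{description}

\end{document}
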